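\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill $\diamond$\medskip}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Harish-Chandra imprimitive characters]{Harish-Chandra imprimitive characters of finite reductive groups: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Hiss and Magaard for an irreducible
character of a finite reductive group to be Harish-Chandra imprimitive, and
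extend it to all connected reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

This note is a sequel to the work of Hiss, Husen and Magaard~\cite{HHM} and of
Hiss and Magaard~\cite{HM}, who classified the irreducible characters of finite
quasisimple groups that are induced from proper subgroups. For the groups of Lie
type, with finitely many exceptions, these are the \textit{Harish-Chandra
imprimitive} characters \cite[Theorem~6.1]{HHM}, i.e.\ the irreducible characters
of the form $R_L^G(\vartheta)$, where~$L$ is a proper Levi subgroup and $R_L^G$
is Harish-Chandra induction. They were determined in
\cite[Theorems~7.3 and~8.4]{HHM} when the underlying algebraic group has
connected center, and in~\cite{HM} when it is simple and simply connected.

The answer is phrased in terms of the dual group. Let~$\bG$ be a connected
reductive group with a Frobenius morphism~$F$, let~$\bG^*$ be its dual, and write
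$G = \bG^F$ and $G^* = {\bG^*}^F$. Let $\cE(G,[s])$ be the rational Lusztig series
of a semisimple element $s \in G^*$. Lusztig's generalized Jordan decomposition
attaches to each $\chi \in \cE(G,[s])$ an orbit~$[\lambda]$ of $C_{\bG^*}(s)^F$ on
the unipotent characters of $C^\circ_{\bG^*}(s)^F$. The stabilizer of~$\lambda$ is
denoted by $C_{\bG^*}(s)^F_\lambda$. We prove the following theorem, for every
choice of the Jordan decomposition.

\begin{thm}\label{Main}
Let $\chi \in \cE(G,[s])$, and let~$[\lambda]$ be the orbit attached to~$\chi$.

{\rm (a)} Let~$\bL^*$ be a split Levi subgroup of~$\bG^*$ with
\begin{equation}\label{Inclusion}
C_{\bG^*}(s)^F_\lambda\; C^\circ_{\bG^*}(s) \leq \bL^*,
\end{equation}
and let $\bL \leq \bG$ be dual to~$\bL^*$. Then $\chi = R_L^G(\vartheta)$ for some
$\vartheta \in \Irr(L)$.

{\rm (b)} Conversely, let $\chi = R_L^G(\vartheta)$ for a split Levi
subgroup~$\bL$ of~$\bG$ and some $\vartheta \in \Irr(L)$.
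Then~{\rm (\ref{Inclusion})} holds for a split Levi subgroup~$\bL^*$ dual
to~$\bL$. In particular, if~$\chi$ is Harish-Chandra imprimitive,
then~{\rm (\ref{Inclusion})} holds for a proper split Levi subgroup of~$\bG^*$.
\end{thm}

\noindent
This contains \cite[Theorem~1.1]{HM}, where part~(b) assumes~$\bG$ to be simple
and simply connected and does not specify~$\bL^*$. Part~(a) is Clifford theory,
and our argument for it is essentially that of \cite[Section~3]{HM}. The
substance of part~(b) is the next statement.

\begin{thm}\label{Key}
Let~$\bL$ and~$\bL^*$ be dual split Levi subgroups of~$\bG$ and~$\bG^*$, let
$s \in L^*$ be semisimple, and let $\vartheta \in \cE(L,[s])$. If
$R_L^G(\vartheta)$ is irreducible, then $C^\circ_{\bG^*}(s) \leq \bL^*$.
\end{thm}

We briefly compare the two proofs. In~\cite{HM} one passes to a group with
connected center, where irreducibility is lost, and one must then exclude induced
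characters whose constituents all have the same degree. This is done type by
type, using branching rules, generic degrees, computer calculations,
L\"ubeck's tables, and a detailed study of semisimple classes in the classical
groups. Here we apply the Howlett-Lehrer comparison theorem to~$G$ itself. The
relative Weyl group that appears need not be a Coxeter group. But the sum of its
reflections is central, and this element does not act as a scalar on a
representation induced from a vector stabilizer unless the stabilizer contains
every reflection (Lemma~\ref{Reflections}). If Theorem~\ref{Key} failed, a Levi
subgroup of relative rank one would supply a reflection outside the stabilizer.

The sum of the reflections is of course a classical tool. For Coxeter groups,
the reducibility of characters induced from proper parabolic subgroups is
\cite[Lemma~8.2]{HHM}; reducibility of parabolic induction for Hecke algebras has
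also been studied by Schoennenbeck, and the modular version of our problem by
Klupsch~\cite{Kl}. The use of Harish-Chandra theory together with Lusztig's
description of the relevant Hecke algebras goes back to \cite[Chapter~8]{HHM}.
The descent in Lemma~\ref{RankOne} is a special case of
Ohara's comparison of Hecke algebra parameters \cite[Section~2]{Oh}. Arote and
Mishra~\cite{AM} have recently constructed, in characteristic at least~$5$, a
Jordan decomposition commuting with Harish-Chandra induction; we do not need such
a compatibility.

Section~2 states the known results that we use. None of them is taken
from~\cite{HHM} or~\cite{HM}. Section~3 contains the proofs. Its last subsection
shows that the choice of the Jordan decomposition is immaterial; this is the only
place where Dynkin types are mentioned, and it is not needed for Lusztig's own,
equivariant, choice. For the translation of Condition~(\ref{Inclusion}) into
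explicit lists for the individual groups we refer to \cite[Section~5]{HM}.

\section{Notation and preliminaries}

\subsection{Split Levi subgroups}\label{Levis}
All characters are complex. Throughout, $\bG$~is a connected reductive group over
an algebraic closure of~$\mathbb{F}_q$, and~$F$ is the Frobenius morphism of an
$\mathbb{F}_q$-structure. If a boldface letter denotes an $F$-stable group, the
same letter in italics denotes its group of $F$-fixed points.

A \textit{split Levi subgroup} is an $F$-stable Levi complement of an $F$-stable
parabolic subgroup or, equivalently, the centralizer of a split torus. For such a
subgroup~$\bL$, let $\bS(\bL)$ be the largest split subtorus of $Z(\bL)$, and let
$V(\bL)$ be the real vector space spanned by the cocharacters of $\bS(\bL)$. We
have $\bL = C_{\bG}(\bS(\bL))$. Hence, if~$\bL$ and~$\bM$ are split Levi
subgroups containing a third one,~$\bL_0$, then $V(\bL)$ and $V(\bM)$ are
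subspaces of $V(\bL_0)$, and
\begin{equation}\label{Order}
\bM \leq \bL \quad\text{if and only if}\quad V(\bL) \subseteq V(\bM).
\end{equation}

Fix maximally split tori $\bT \leq \bG$ and $\bT^* \leq \bG^*$ in duality.
Exchanging roots and coroots gives a bijection $\bL \mapsto \bL^*$ from the split
Levi subgroups containing~$\bT$ to those containing~$\bT^*$. It preserves
inclusions and the dimension of $V(\bL)$. Every dual pair of split Levi subgroups
is of this form, up to conjugation by~$G$ and by~$G^*$. If $s \in L^*$ is
semisimple and $\vartheta \in \cE(L,[s])$, all constituents of $R_L^G(\vartheta)$
lie in $\cE(G,[s])$ (see \cite[Proposition~15.7]{CE}).

\subsection{Harish-Chandra theory}
A \textit{cuspidal pair} $(\bL_0,\vartheta_0)$ consists of a split Levi subgroup
and a cuspidal character $\vartheta_0 \in \Irr(L_0)$. For a split Levi subgroup
$\bL \geq \bL_0$, let $W_L(L_0,\vartheta_0)$ be the stabilizer of~$\vartheta_0$
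in $N_{\bL}(\bL_0)^F/L_0$. By the Mackey formula, its order is the scalar product
of $R_{L_0}^L(\vartheta_0)$ with itself.

The following is the comparison theorem of Howlett and Lehrer
\cite[Theorem~5.9]{HL}. The cocycle in their formulation is trivial by
Lusztig \cite[8.6]{Lu84} and Geck~\cite{Ge}; see also \cite[Theorem~3.2.7]{GM}.
There is no hypothesis on $Z(\bG)$.

\begin{thm}\label{Comparison}
Let $(\bL_0,\vartheta_0)$ be a cuspidal pair and $\bL \geq \bL_0$ a split Levi
subgroup. The irreducible constituents of $R_{L_0}^L(\vartheta_0)$ and of
$R_{L_0}^G(\vartheta_0)$ can be labelled bijectively by the irreducible characters
of $W_L(L_0,\vartheta_0)$ and of $W_G(L_0,\vartheta_0)$, respectively, in such a
way that $R_L^G$ corresponds to induction from $W_L(L_0,\vartheta_0)$ to
$W_G(L_0,\vartheta_0)$.
\end{thm}

Now suppose that $Z(\bG)$ is connected and that $\vartheta_0 \in \cE(L_0,[s])$.
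Lusztig \cite[8.5--8.7]{Lu84} identifies the endomorphism algebra of
$R_{L_0}^G(\vartheta_0)$ with an Iwahori-Hecke algebra whose parameters are
positive powers of~$q$. Its Coxeter group is the relative Weyl group of
$C_{\bL_0^*}(s)$ in $C_{\bG^*}(s)$, with one generator for each $F$-orbit of simple
roots of $C_{\bG^*}(s)$ outside $C_{\bL_0^*}(s)$. We only need the case of a
single generator, in which the parameter is the quotient of the degrees of the two
constituents.

\begin{thm}[Lusztig]\label{Lusztig}
Assume that $Z(\bG)$ is connected. Let~$\bL$ be maximal among the proper split
Levi subgroups of~$\bG$, and let $\vartheta \in \cE(L,[s])$ be cuspidal. If
$C_{\bG^*}(s) \not\leq \bL^*$, then $R_L^G(\vartheta)$ is the sum of two
irreducible characters of different degrees.
\end{thm}

\subsection{Regular embeddings}\label{Regular}
Fix a regular embedding $\bG \leq \tilde{\bG}$; thus $\tilde{\bG}$ has connected
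center and the same derived group as~$\bG$. The dual map
$i^* : \tilde{\bG}^* \rightarrow \bG^*$ is surjective, and its
kernel~$\mathbf{K}$ is a central torus. For dual split Levi subgroups~$\bL$
and~$\bL^*$, put $\tilde{\bL} := \bL Z(\tilde{\bG})$ and
$\tilde{\bL}^* := (i^*)^{-1}(\bL^*)$. Then $\bL \leq \tilde{\bL}$ is again a regular
embedding, and $\tilde{L}/L \cong \tilde{G}/G$ is abelian. For semisimple
$s \in G^*$ choose a preimage $\tilde{s} \in \tilde{G}^*$, and put
$$A_G := C_{\bG^*}(s)^F/C^\circ_{\bG^*}(s)^F.$$
We use the following standard facts.

\begin{itemize}
\item[(R1)] $\Res^{\tilde{G}}_G \circ R_{\tilde{L}}^{\tilde{G}} =
R_L^G \circ \Res^{\tilde{L}}_L$ and $\Ind_G^{\tilde{G}} \circ R_L^G =
R_{\tilde{L}}^{\tilde{G}} \circ \Ind_L^{\tilde{L}}$
(see \cite[Proposition~10.10]{Bo}).

\item[(R2)] The elements of $\cE(G,[s])$ are the constituents of the restrictions
to~$G$ of the elements of $\cE(\tilde{G},[\tilde{s}])$
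(see \cite[Proposition~11.7]{Bo}). These restrictions are multiplicity free
(see \cite[Section~10]{Lu88}).

\item[(R3)] We have $C_{\tilde{\bG}^*}(\tilde{s}) =
(i^*)^{-1}(C^\circ_{\bG^*}(s))$ (see \cite[Section~8]{Bo}). If this group lies
in~$\tilde{\bL}^*$, then $R_{\tilde{L}}^{\tilde{G}}$ is a bijection
$\cE(\tilde{L},[\tilde{s}]) \rightarrow \cE(\tilde{G},[\tilde{s}])$
(see \cite[Theorem~13.25]{DM91}).

\item[(R4)] There is an isomorphism $K \rightarrow \Irr(\tilde{G}/G)$,
$z \mapsto \hat{z}$, compatible with restriction to~$\tilde{L}$. Multiplication
by~$\hat{z}$ maps $\cE(\tilde{G},[\tilde{s}])$ to $\cE(\tilde{G},[z\tilde{s}])$.
Sending $g \in C_{\bG^*}(s)^F$ to the commutator $[\tilde{g},\tilde{s}]$,
where~$\tilde{g}$ lifts~$g$, identifies~$A_G$ with the stabilizer of
$\cE(\tilde{G},[\tilde{s}])$ in~$K$ (see \cite[Section~8]{Lu88}).
\end{itemize}

\noindent
We regard~$A_G$ as a subgroup of~$K$ by means of~(R4). If $s \in L^*$, the same
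formula gives $A_L \leq A_G \leq K$.

Let $\chi \in \cE(G,[s])$. As $\tilde{G}/G$ is abelian, the irreducible characters
of~$\tilde{G}$ above~$\chi$ form a single orbit under multiplication by
the~$\hat{z}$. So they have the same degree and the same stabilizer in~$K$. We
denote this stabilizer by $A(\chi)$; by~(R2) and~(R4) it lies in~$A_G$.
If~$\tilde{\chi}$ lies above~$\chi$, then the scalar product of
$\Res^{\tilde{G}}_G(\tilde{\chi})$ with itself is
$\sum_{z \in K} \langle \tilde{\chi}, \hat{z}\tilde{\chi} \rangle = |A(\chi)|$.
Thus~(R2) gives
\begin{equation}\label{Degree}
\tilde{\chi}(1) = |A(\chi)|\,\chi(1).
\end{equation}

\subsection{Jordan decomposition of characters}\label{Jordan}
Put $\bH := C^\circ_{\bG^*}(s)$. A \textit{Jordan decomposition} is a bijection
$J : \cE(\tilde{G},[\tilde{s}]) \rightarrow \cE(H,[1])$ such that, for every
$F$-stable maximal torus~$\bT'$ of~$\bH$, with preimage~$\tilde{\bT}'$
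in~$\tilde{\bG}^*$,
\begin{equation}\label{Multiplicities}
\langle \tilde{\chi}, R_{\tilde{\bT}'}^{\tilde{\bG}}(\tilde{s}) \rangle =
\varepsilon_{\bG}\varepsilon_{\bH}\,
\langle J(\tilde{\chi}), R_{\bT'}^{\bH}(1) \rangle ,
\end{equation}
where $\varepsilon_{\bG}$ and $\varepsilon_{\bH}$ are the usual signs. The orbit
attached to $\chi \in \cE(G,[s])$ is the $A_G$-orbit of
$\lambda := J(\tilde{\chi})$, where $\tilde{\chi} \in \cE(\tilde{G},[\tilde{s}])$
lies above~$\chi$. As~$A_G$ is abelian, all members of this orbit have the same
stabilizer.

Lusztig constructs this correspondence from a Jordan decomposition that is
$A_G$-equivariant; see \cite[Theorem~4.23]{Lu84} and
\cite[Proposition~8.1]{Lu88}. For such a~$J$ the stabilizers of~$\tilde{\chi}$
and~$\lambda$ coincide, that is,
\begin{equation}\label{Stabilizers}
A(\chi) = C_{\bG^*}(s)^F_\lambda / C^\circ_{\bG^*}(s)^F.
\end{equation}
This is the only property of~$J$ used in the proof of Theorem~\ref{Main}. We check
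in Subsection~\ref{Choice} that it holds for every Jordan decomposition.

\section{Irreducibility of Harish-Chandra induced characters}

\subsection{The proof of Theorem~\ref{Main}(a)}
We first treat Levi subgroups whose duals contain the connected centralizer
of~$s$.

\begin{prop}\label{Clifford}
Let~$\bL$ and~$\bL^*$ be dual split Levi subgroups with
$C^\circ_{\bG^*}(s) \leq \bL^*$. Let $\chi \in \cE(G,[s])$, with attached
orbit~$[\lambda]$.

{\rm (a)} There is $\vartheta \in \cE(L,[s])$ such that~$\chi$ is a constituent of
$R_L^G(\vartheta)$.

{\rm (b)} For any such~$\vartheta$, we have $R_L^G(\vartheta) = \chi$ if and only
if $C_{\bG^*}(s)^F_\lambda \leq \bL^*$.
\end{prop}
\begin{prf}
(a) Choose an element of $\cE(\tilde{G},[\tilde{s}])$ above~$\chi$. By~(R3) it is
Harish-Chandra induced from an element of $\cE(\tilde{L},[\tilde{s}])$. Now
restrict to~$G$ and use~(R1) and~(R2).

(b) Choose $\tilde{\vartheta} \in \cE(\tilde{L},[\tilde{s}])$ above~$\vartheta$.
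Then $\tilde{\chi} := R_{\tilde{L}}^{\tilde{G}}(\tilde{\vartheta})$ is irreducible
by~(R3), and it lies above~$\chi$ by~(R1). Applying~(\ref{Degree})
to~$\tilde{\chi}$ and to~$\tilde{\vartheta}$, we obtain
$$|A(\chi)|\,\chi(1) = \tilde{\chi}(1) = |A(\vartheta)|\,R_L^G(\vartheta)(1).$$
For $z \in A_L$ we have $\hat{z}\tilde{\vartheta} \in \cE(\tilde{L},[\tilde{s}])$
and $R_{\tilde{L}}^{\tilde{G}}(\hat{z}\tilde{\vartheta}) = \hat{z}\tilde{\chi}$. By
the injectivity in~(R3), $z$~fixes~$\tilde{\vartheta}$ if and only if it
fixes~$\tilde{\chi}$. Since $A(\vartheta) \leq A_L$, this shows that
$A(\vartheta) = A(\chi) \cap A_L$. Hence $R_L^G(\vartheta) = \chi$ if and only if
$A(\chi) \leq A_L$. By~(\ref{Stabilizers}), and as
$C^\circ_{\bL^*}(s) = C^\circ_{\bG^*}(s)$, this is the asserted condition.
\end{prf}

Theorem~\ref{Main}(a) is an immediate consequence of this proposition.

\subsection{A result on reflections}
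A \textit{reflection} of a real vector space is an involution whose fixed space is
a hyperplane. The group in the next lemma need not be generated by reflections.

\begin{lem}\label{Reflections}
Let~$V$ be a finite dimensional real vector space and $W \leq \GL(V)$ a finite
group. Let~$W_X$ be the pointwise stabilizer in~$W$ of a subspace~$X$ of~$V$. If
$\Ind_{W_X}^W(\rho)$ is irreducible for some $\rho \in \Irr(W_X)$, then~$W_X$
contains every reflection in~$W$.
\end{lem}
\begin{prf}
Suppose that $t \in W \setminus W_X$ is a reflection, and choose $x \in X$ with
$tx \neq x$. We claim that~$t$ is the only reflection in the coset $tW_X$. Indeed,
if~$t'$ is a reflection in this coset, then $t'x = tx$, so the non-zero vector
$x - tx = x - t'x$ is negated by both~$t$ and~$t'$. Both are orthogonal with
respect to a $W$-invariant inner product, and thus $t' = t$.

Let~$E$ be a module affording~$\rho$. The induced module is the direct sum of the
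subspaces $w \otimes E$, where~$w$ runs through representatives of $W/W_X$. The
sum~$\sigma$ of all reflections in~$W$ is central in~$\mathbb{C}W$, so it acts on
this module as a scalar. However, for $0 \neq e \in E$, our claim shows that the
component of $\sigma(1 \otimes e)$ in $t \otimes E$ equals $t \otimes e \neq 0$.
This is a contradiction.
\end{prf}

\subsection{The proof of Theorem~\ref{Main}(b)}
The reflection to which Lemma~\ref{Reflections} will be applied comes from the
following observation. Here $Z(\bG)$ is arbitrary.

\begin{lem}\label{RankOne}
Let~$\bL$ be maximal among the proper split Levi subgroups of~$\bG$, and let
$\vartheta \in \cE(L,[s])$ be cuspidal. If $C^\circ_{\bG^*}(s) \not\leq \bL^*$,
then $W_G(L,\vartheta) \neq 1$.
\end{lem}
\begin{prf}
Choose $\tilde{\vartheta} \in \cE(\tilde{L},[\tilde{s}])$ above~$\vartheta$. It is
cuspidal, since its restriction to~$L$ is a sum of conjugates of~$\vartheta$, and
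the parabolic subgroups of~$\tilde{\bL}$ and~$\bL$ have the same unipotent
radicals. By~(R3) and Theorem~\ref{Lusztig}, the character
$R_{\tilde{L}}^{\tilde{G}}(\tilde{\vartheta})$ has two irreducible constituents of
different degrees. By~(R1), both occur in $\Ind_G^{\tilde{G}}(R_L^G(\vartheta))$.
But all irreducible characters of~$\tilde{G}$ above one irreducible character
of~$G$ have the same degree. So $R_L^G(\vartheta)$ is reducible, which means that
$W_G(L,\vartheta) \neq 1$.
\end{prf}

\noindent{\bf Proof of Theorem~\ref{Key}.}
We may assume that $\bT \leq \bL$ and $\bT^* \leq \bL^*$. Choose a cuspidal pair
$(\bL_0,\vartheta_0)$ with $\bT \leq \bL_0 \leq \bL$ such that~$\vartheta$ occurs
in $R_{L_0}^L(\vartheta_0)$. Replacing~$s$ by an $L^*$-conjugate, which does not
affect the assertion, we may assume that $s \in L_0^*$ and
$\vartheta_0 \in \cE(L_0,[s])$.

Put $W := W_G(L_0,\vartheta_0)$ and $V := V(\bL_0)$. As
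$\bL_0 = C_{\bG}(\bS(\bL_0))$, conjugation gives a faithful action of~$W$ on~$V$.
Likewise, for each split Levi subgroup $\bM \geq \bL_0$, the equality
$\bM = C_{\bG}(\bS(\bM))$ shows that $W_M(L_0,\vartheta_0)$ is the pointwise
stabilizer of $V(\bM)$ in~$W$. By Theorem~\ref{Comparison}, some irreducible
character of $W_L(L_0,\vartheta_0)$ induces irreducibly to~$W$.
Lemma~\ref{Reflections} therefore yields:
\begin{equation}\label{AllFix}
\text{every reflection in } W \text{ fixes } V(\bL) \text{ pointwise.}
\end{equation}

Suppose that $C^\circ_{\bG^*}(s) \not\leq \bL^*$. Take a maximal torus
of~$\bL_0^*$ containing~$s$; it also contains $\bS := \bS(\bL_0^*)$. The group
$C^\circ_{\bG^*}(s)$ is generated by this torus and the root
subgroups~$\bU_\alpha$ with $\alpha(s) = 1$ (see \cite[Proposition~2.3]{DM91}).
One of these, say~$\bU_\alpha$, is not contained in~$\bL^*$. In particular it is
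not contained in $\bL_0^* = C_{\bG^*}(\bS)$, so that~$\alpha$ is non-trivial
on~$\bS$. Hence $\bS_1 := (\bS \cap \ker\alpha)^\circ$ has codimension~$1$
in~$\bS$. Being a subtorus of a split torus, $\bS_1$ is $F$-stable and split. Thus
$$\bM^* := C_{\bG^*}(\bS_1)$$
is a split Levi subgroup of~$\bG^*$ containing~$\bL_0^*$ and~$\bU_\alpha$. We have
$\bS_1 \leq \bS(\bM^*) < \bS$, and so $\bS(\bM^*) = \bS_1$. Moreover,
$\bM^* \not\leq \bL^*$ and $C^\circ_{\bM^*}(s) \not\leq \bL_0^*$, as both groups
on the left contain~$\bU_\alpha$.

Let $\bM \geq \bL_0$ be dual to~$\bM^*$. Then $\bM \not\leq \bL$, and $V(\bM)$ is a
hyperplane of~$V$. By~(\ref{Order}), $\bL_0$ is maximal among the proper split
Levi subgroups of~$\bM$. Lemma~\ref{RankOne}, applied in~$\bM$, provides an element
$1 \neq t \in W_M(L_0,\vartheta_0)$. It has finite order and fixes the hyperplane
$V(\bM)$ pointwise, so it is a reflection with fixed space $V(\bM)$.
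Now~(\ref{AllFix}) gives $V(\bL) \subseteq V(\bM)$, whence $\bM \leq \bL$
by~(\ref{Order}). This contradiction completes the proof.
\hfill$\diamond$\medskip

\noindent{\bf Proof of Theorem~\ref{Main}(b).}
Let~$\bL^*$ be dual to~$\bL$, and let $\vartheta \in \cE(L,[s'])$ with
$s' \in L^*$. As $\chi = R_L^G(\vartheta)$, the elements~$s'$ and~$s$ are conjugate
in~$G^*$. After conjugating~$\bL^*$ by an element of~$G^*$ we may assume that
$s' = s$. Then $C^\circ_{\bG^*}(s) \leq \bL^*$ by Theorem~\ref{Key}, and
$C_{\bG^*}(s)^F_\lambda \leq \bL^*$ by Proposition~\ref{Clifford}(b). Finally,
$\bL^*$ is proper if~$\bL$ is.
\hfill$\diamond$

\subsection{Other Jordan decompositions}\label{Choice}
It remains to verify~(\ref{Stabilizers}) when~$J$ is not assumed to be equivariant.
For a unipotent character~$\lambda$ of~$H$, let~$\lambda^{\rm un}$ be its
orthogonal projection to the span of the Deligne-Lusztig characters
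$R_{\bT'}^{\bH}(1)$. By~(\ref{Multiplicities}), $J(\tilde{\chi})^{\rm un}$ does not
depend on~$J$. The following lemma shows that the stabilizer of
$J(\tilde{\chi})$ does not depend on~$J$ either, so that~(\ref{Stabilizers}) holds
for all~$J$.

\begin{lem}
An element $g \in C_{\bG^*}(s)^F$ fixes $\lambda \in \cE(H,[1])$ if and only if it
fixes~$\lambda^{\rm un}$.
\end{lem}
\begin{prf}
Conjugation by~$g$ commutes with the projection, which gives one implication.
Suppose that~$g$ fixes~$\lambda^{\rm un}$. By \cite[Proposition~13.20]{DM91} we may
replace~$\bH$ by its adjoint quotient. Then~$H$ is a direct product of
groups~$H_j$, one for each $F$-orbit of simple factors of~$\bH$. Write
$\lambda = \bigotimes_j \lambda_j$ and $\lambda^g = \bigotimes_j \mu_j$. We have
$\bigotimes_j \lambda_j^{\rm un} = \bigotimes_j \mu_j^{\rm un}$, and the projection
preserves degrees, as the regular character is uniform. Hence
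$\mu_j^{\rm un} = c_j\lambda_j^{\rm un}$ with $c_j > 0$ for all~$j$.

Let~$H_j$ be of type $A$, $B$, $C$ or~$D$, possibly twisted. In these types, the
non-zero scalar products of unipotent characters with almost characters have the
same absolute value throughout a family (see \cite[Theorem~4.23]{Lu84}). Thus
$c_j = 1$. Also, in these types a unipotent character is determined by its
multiplicities in the Deligne-Lusztig characters (see \cite[Section~6]{DM90}).
Therefore $\mu_j = \lambda_j$.

A subsystem of an irreducible root system has at most one component of exceptional
type. As~$g$ normalizes each simple component of~$\bG^*$, it normalizes each
exceptional simple factor of~$\bH$. The algebraic automorphism induced on such a
factor is inner, except possibly in type~$E_6$, where all automorphisms fix all
unipotent characters (see \cite[Theorem~2.5]{Ma}). So $\mu_j = \lambda_j$ for the
exceptional factors as well, and $\lambda^g = \lambda$.
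\end{prf}

\end{document}
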